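\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\tn}[1]{\| #1 \|_{\mathbb{T}}}
\newcommand{\pr}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invertibility of sparse matrices: a short proof]{A short proof of the invertibility of sparse non-Hermitian matrices}
\author{Claude}
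\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 46B09.}
\keywords{Random matrices, sparse matrices, smallest singular value, integer vectors, small ball probability.}

\begin{abstract}
Basak and Rudelson proved a lower tail estimate for the smallest singular value of a diagonally shifted sparse random matrix. It holds for all densities $p_n \ge C \log n/n$, is linear in the small parameter, and has the error term $\exp(-cnp_n)$. We give a short, self-contained proof of this theorem in its full strength. The main step is a lower bound for the action of the matrix on integer vectors. A shortest integer vector violating this bound cannot have arithmetic structure, and so it is ruled out by a union bound. The proof uses neither a decomposition of the sphere nor $\vep$-nets, and it treats sparse and dense matrices together.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

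This paper gives a short proof of the theorem of Basak and Rudelson \cite{BR} on the quantitative invertibility of sparse random matrices with independent identically distributed (i.i.d.) entries.

Write $\norm{\cdot}_2$ for the Euclidean norm on $\R^n$ and $\norm{\cdot}$ for the corresponding operator norm. The \emph{smallest singular value} of a real $n \times n$ matrix $A_n$ is
\[
 s_{\min}(A_n):=\min_{\norm{x}_2=1} \norm{A_n x}_2 .
\]
Lower bounds on it control the condition number of $A_n$, and they are a basic ingredient in proofs of the circular law.

For Gaussian matrices, Edelman \cite{E} showed that $s_{\min}(A_n)$ is of order $n^{-1/2}$. Polynomial lower bounds for discrete entries were found by Rudelson \cite{R} and by Tao and Vu \cite{TV1}. Rudelson and Vershynin \cite{RV1} then proved that
\[
 \P\big(s_{\min}(A_n) \le \vep n^{-1/2}\big) \le C\vep+e^{-cn}
\]
for i.i.d.\ centered sub-Gaussian entries of unit variance. Their method splits the sphere into compressible and incompressible vectors. It sorts the latter by their \emph{least common denominator} (LCD) and builds a net for each class.

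A matrix becomes \emph{sparse} if each entry is kept with a small probability $p_n$ and is replaced by zero otherwise. For $p_n \ge n^{-\alpha}$ with $\alpha<1$, polynomial bounds were obtained in \cite{GT,TV2}. Below the density $\log n/n$, zero rows are likely to appear. The following theorem \cite[Theorem 1.1]{BR} reaches this barrier up to a constant factor. We write $[n]:=\{1,\ldots,n\}$.

\begin{thm}[Basak and Rudelson]\label{thm:main}
Let $n \ge 2$ and $p_n \in (0,1]$. Let $\xi$ be a real random variable with $\E\xi=0$, $\E\xi^2=1$ and $\E\xi^4<\infty$. Consider the $n \times n$ matrix $\bar A_n=(a_{i,j})$ with $a_{i,i}=0$ and $a_{i,j}=\delta_{i,j}\xi_{i,j}$ for $i \ne j$. Here the $\xi_{i,j}$ are copies of $\xi$, the $\delta_{i,j}$ are Bernoulli variables with mean $p_n$, and all these variables are independent. Given $K \ge 1$ and $R>0$, put $\Omega_K:=\{\norm{\bar A_n} \le K\sqrt{np_n}\}$, and let $D_n$ be a deterministic real diagonal matrix with $\norm{D_n} \le R\sqrt{np_n}$.

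There are positive constants $c_{\ref{thm:main}}, c'_{\ref{thm:main}}, C_{\ref{thm:main}}, \overline{C}_{\ref{thm:main}}$, depending only on $K$, $R$ and $\E\xi^4$, with the following property. If
\begin{equation}\label{eq:p}
 p_n \ge \frac{\overline{C}_{\ref{thm:main}} \log n}{n},
\end{equation}
then for every $\vep>0$,
\[
 \P\bigg(\Big\{ s_{\min}(\bar A_n+D_n) \le C_{\ref{thm:main}}\, \vep \exp\Big(-c_{\ref{thm:main}}\frac{\log(1/p_n)}{\log(np_n)}\Big)\sqrt{\frac{p_n}{n}} \Big\} \cap \Omega_K\bigg) \le \vep+\exp(-c'_{\ref{thm:main}} np_n).
\]
\end{thm}

The proof in \cite{BR} extends the method of \cite{RV1}. It introduces a third class of vectors, called dominated, and constructs nets with several scales, both for moderately sparse vectors and for the level sets of the LCD. It imports a small ball theorem from \cite{V}, and refers to \cite{RV1} when $p_n$ is bounded below. Later papers treat complex shifts \cite{BR2} and smaller densities \cite{RT,SSS}, but they do not recover the estimate above.

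Another approach replaces nets by integer vectors. It goes back to Tao and Vu \cite{TV1}, and Jain \cite{J} combined it with the LCD and a counting theorem over finite fields. For random sign matrices, Jain's argument gives $\P(s_{\min} \le t) \le Cn^{3/2}t$ when $t \ge 2^{-n^{0.0001}}$. Yu \cite{Y} adapted it to sparse sign matrices with $p_n \ge n^{-0.45}$. These bounds lose a factor of $n$ and have much larger error terms than Theorem \ref{thm:main}.

We show that one can work with integer vectors without any such loss. Theorem \ref{thm:main} is deduced from two inequalities, Propositions \ref{p:sparse} and \ref{p:lattice}, each of which holds with high probability for all relevant vectors at once. No result from random matrix theory or Littlewood--Offord theory is assumed. Beyond calculus and the inequalities of Markov and Jensen, we only use Chernoff's bound.

\begin{rmk}\label{rmk:credit}
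Several ingredients come from earlier work. Section \ref{sec:sparse} is a condensed form of the argument in \cite[Lemmas 3.2 and 3.3]{BR}; for related uses of expansion see \cite{GLR,GMM,SSS}. Lemma \ref{l:fourier} follows the Fourier method of Esseen and Hal\'asz, in the form developed in \cite{FS,RV1,RV2}. The passage to integer vectors is in the spirit of \cite{TV1,J}. Balancing the number of lattice points against the small ball probability, and averaging over the distances between columns and hyperplanes, are ideas of \cite{RV1}. Our contribution is the reduction to the two inequalities, and the proof of the second one by means of a shortest counterexample. Minimality does here what the word ``least'' does in the LCD, but no approximating nets are needed.
\end{rmk}

\begin{rmk}
The paper \cite{BR} also estimates the probability of $\Omega_K$ and extends Theorem \ref{thm:main} to non-centered entries. We do not revisit those results.
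\end{rmk}

\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:outline} fixes the notation and explains how the two inequalities fit together.
\item Section \ref{sec:sparse} shows that a vector with a small image is far from the sparse vectors (Proposition \ref{p:sparse}).
\item Section \ref{sec:lattice} shows that a vector with a small image, which is far from the sparse vectors, is also far from the integer lattice (Proposition \ref{p:lattice}).
\item Section \ref{sec:proof} derives Theorem \ref{thm:main} from these two statements.
\end{itemize}

\section{Preliminaries and proof outline}\label{sec:outline}

Throughout the paper we set
\[
 p:=p_n, \qquad d:=np, \qquad L:=K+R, \qquad M:=\bar A_n+D_n .
\]
On $\Omega_K$ we have $\norm{M} \le L\sqrt d$. The transpose $M^{\mathsf T}$ has the same distribution as $M$.

All constants are positive and depend only on $K$, $R$ and $\E\xi^4$. Those denoted by $c$ and $C$ may change from line to line. We always assume \eqref{eq:p}, and we choose $\overline{C}_{\ref{thm:main}}$ last. Since $n \ge d \ge \overline{C}_{\ref{thm:main}}\log n$ and $n \ge 2$, we may therefore suppose that $n$, $d$ and $d/\log n$ exceed any given constant.

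The moment assumptions are used only in the next computation. Let $a,a'$ be independent copies of an off-diagonal entry, and put
\[
 b:=a-a', \qquad \Lambda:=4\sqrt{\E\xi^4} \ge 4, \qquad q:=\Lambda^{-2}.
\]
Then $\E b^2=2p$, $\E b^4=2p\,\E\xi^4+6p^2 \le p\Lambda^2/2$ and $\P(b \ne 0) \le 2p$. So each of the events $\{|b| \le 1/2\}$ and $\{|b|>\Lambda\}$ contributes at most $p/2$ to $\E b^2$. It follows that
\begin{equation}\label{eq:entry}
 \P(1/2<|b| \le \Lambda) \ge qp, \qquad \text{and hence} \qquad \P(|a|>1/4) \ge qp/2 .
\end{equation}

We measure a vector by its distances to two sets.

\begin{dfn}
For $x \in \R^n$ and an integer $m \ge 0$, let $T_m(x)$ be the Euclidean distance from $x$ to the set of vectors with at most $m$ non-zero coordinates. Put
\[
 k:=\Big\lfloor \frac{1}{16p} \Big\rfloor, \qquad T(x):=T_k(x), \qquad \Delta(x):=\dist(x,\Z^n).
\]
\end{dfn}

Thus $T_m(x)$ is the norm of what remains of $x$ when $m$ coordinates of largest absolute value are deleted. The function $T$ is $1$-Lipschitz, and $T(ux)=uT(x)$ for $u \ge 0$. Writing $\tn{t}:=\dist(t,\Z)$, we have $\Delta(x)^2=\sum_j \tn{x_j}^2$. Both $T(x)$ and $\Delta(x)$ are at most $\norm{x}_2$.

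We now outline the proof. Let $\rho$ be a factor of the same form as the exponential in Theorem \ref{thm:main}. Our two inequalities are
\[
 T(x)+\frac{\norm{Mx}_2}{\sqrt d} \ge \rho\norm{x}_2
 \qquad\text{and}\qquad
 \Delta(x)+\frac{\norm{Mx}_2}{\sqrt d} \ge c\min\big(T(x),\sqrt n\big),
\]
the second one for $\norm{x}_2 \le e^{cd}$. The number $k$ is chosen to suit both. It is small enough that $k$ columns of $\bar A_n$ have little overlap, which gives the first inequality. It is also large enough that a row meets $k+1$ given columns with probability bounded below, which is what the second one needs.

Together, the inequalities keep the multiples of an almost null vector of $M$ or $M^{\mathsf T}$ away from $\Z^n$. We use this fact twice. It shows that a singular vector corresponding to $s_{\min}(M)$ has many large coordinates. It also gives a small ball estimate for the distance from a column to the span of the other columns.

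\section{Vectors close to sparse}\label{sec:sparse}

The goal of this section is the first of the two inequalities.

\begin{prop}\label{p:sparse}
There are constants $C_{\ref{p:sparse}} \ge 2$ and $c_{\ref{p:sparse}}$ such that, outside an event of probability at most $\exp(-c_{\ref{p:sparse}}d)$, the bound $\norm{M} \le L\sqrt d$ implies
\[
 \rho\norm{x}_2 \le T(x)+\frac{\norm{Mx}_2}{\sqrt d} \quad \text{for all } x \in \R^n,
 \qquad \text{where} \quad \rho:=C_{\ref{p:sparse}}^{\,-1-2\log(1/p)/\log d}.
\]
\end{prop}

For $S \subset [n]$, let $x_S$ be the vector that agrees with $x$ on $S$ and vanishes elsewhere. We call a row $i$ \emph{private} to a column $j \in S$, relative to $S$, if
\[
 i \notin S, \qquad |a_{i,j}|>1/4, \qquad a_{i,j'}=0 \ \text{ for all } j' \in S\setminus\{j\}.
\]
In this case $(Mx_S)_i=a_{i,j}x_j$. A row is private to at most one column of $S$.

\begin{lem}\label{l:private}
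With probability at least $1-e^{-cd}$, every set $S \subset [n]$ with $|S| \le k$ contains at most $|S|/\sqrt d$ columns having fewer than $qd/64$ private rows relative to $S$.
\end{lem}

\begin{proof}
Fix a set $J$ of $\ell$ columns, $1 \le \ell \le k$, and put $w:=q\ell d/16$. We bound the probability that $J$ is the set of deficient columns of some $S$ violating the assertion. Such a set $S$ contains $J$, and its size $m$ satisfies $m \le k$ and $m<\ell\sqrt d \le w/8$. Moreover, the columns of $J$ have in total fewer than $w/4$ private rows relative to $S$.

Let $I$ be the set of rows that are private to some column of $J$, relative to $J$. There are at least $n/2$ rows outside $J$. By \eqref{eq:entry}, they belong to $I$ independently, each with probability at least $\ell(qp/2)(1-p)^{\ell-1} \ge q\ell p/4$. Hence $\E|I| \ge 2w$, and Chernoff's bound gives
\[
 \P(|I|<w) \le e^{-\E|I|/8} \le e^{-w/4}.
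\]

Condition on the columns in $J$, and assume that $|I| \ge w$. A row of $I$ remains private relative to $S$ unless it lies in $S$ or has a non-zero entry in the columns $S \setminus J$. So if $S$ is as above, at least $|I|-w/4-w/8 \ge |I|/2$ rows of $I$ have such an entry. For a fixed $S$, the rows do so independently, each with probability at most $mp \le 1/16$. The conditional probability that $S$ is as above is therefore at most
\[
 2^{|I|}(mp)^{|I|/2} \le (mp)^{|I|/4} \le (mp)^{w/4}.
\]
There are at most $(en/m)^m=(ed)^m(mp)^{-m}$ sets of size $m$. Since $m \le w/8$, the sum over all $S$ is at most
\[
 \sum_{1 \le m<\ell\sqrt d}(ed)^m\,16^{-w/8} \le \ell\sqrt d\,(ed)^{\ell\sqrt d}\,2^{-w/2} \le e^{-w/4},
\]
because $d$ is large. Finally we sum over $J$, which gives $\sum_{\ell \ge 1}2n^{\ell}e^{-q\ell d/64} \le e^{-cd}$ by \eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sparse}]
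Assume the conclusion of Lemma \ref{l:private} and the bound $\norm{M} \le L\sqrt d$. Fix $x \in \R^n$ and $0 \le m \le k$. Let $S$ be the set of indices of $m$ largest coordinates of $x$ in absolute value, and let $G \subset S$ consist of the columns having at least $qd/64$ private rows. Keeping only these rows in $Mx_S$, we obtain
\[
 \frac{\sqrt{qd}}{32}\,\norm{x_G}_2 \le \norm{Mx_S}_2 \le \norm{Mx}_2+L\sqrt d\,T_m(x).
\]
Since $|S \setminus G| \le m/\sqrt d$, we also have $T_{\lfloor m/\sqrt d\rfloor}(x) \le \norm{x_G}_2+T_m(x)$. Thus the quantity $F(m):=T_m(x)+\norm{Mx}_2/\sqrt d$ satisfies
\[
 F\big(\lfloor m/\sqrt d\rfloor\big) \le C_{\ref{p:sparse}}F(m), \qquad C_{\ref{p:sparse}}:=1+32L/\sqrt q .
\]
Start from $m=k<1/p$ and iterate. After $1+\lfloor 2\log(1/p)/\log d\rfloor$ steps we arrive at $m=0$, and $F(0) \ge \norm{x}_2$.
\end{proof}

\section{Vectors close to the integer lattice}\label{sec:lattice}

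We turn to the second inequality. Its proof does not use Section \ref{sec:sparse}.

\begin{prop}\label{p:lattice}
There are constants $\gamma,\eta \in (0,1)$ and $c_{\ref{p:lattice}}$ such that, outside an event of probability at most $\exp(-c_{\ref{p:lattice}}n)$, the bound $\norm{M} \le L\sqrt d$ implies
\[
 \gamma\min\big(T(x),\sqrt n\big) \le \frac{\norm{Mx}_2}{\sqrt d}+2L\Delta(x) \quad \text{for all } x \in \R^n \text{ with } \norm{x}_2 \le \tfrac12 e^{\eta d}.
\]
\end{prop}

We need a small ball estimate and a count of lattice points. For a fixed $x \in \R^n$, let
\[
 \Phi_i(x):=\E\exp\big(-\pi(Mx)_i^2\big).
\]
The rows of $M$ are independent, so by Markov's inequality
\begin{equation}\label{eq:tensor}
 \P(\norm{Mx}_2 \le r) \le e^{\pi r^2}\prod_{i=1}^n\Phi_i(x) \qquad \text{for all } r \ge 0.
\end{equation}

\begin{lem}\label{l:fourier}
There are constants $c_{\ref{l:fourier}}$ and $C_{\ref{l:fourier}}$ such that the following hold for all $x \in \R^n$.

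\noindent
{\rm (i)} If $T(x) \ge p^{-1/2}$, then $\prod_{i=1}^n\Phi_i(x) \le \exp(-c_{\ref{l:fourier}}n)$.

\noindent
{\rm (ii)} Let $\tau,\beta>0$. If $\Delta(ux) \ge \min(\tau u,\beta\sqrt n)$ for all $0 \le u \le \beta\sqrt d$, then
\[
 \Phi_i(x) \le C_{\ref{l:fourier}}\Big(\frac{1}{\tau\sqrt p}+e^{-q\beta^2d}\Big) \qquad \text{for all } i \in [n].
\]
\end{lem}

\begin{proof}
Let $\zeta$ be distributed as $|b|$ conditioned on $1/2<|b| \le \Lambda$. We have $y \le e^{(y^2-1)/2}$ for $y \ge 0$, and $1-\cos 2\pi t \ge 8\tn{t}^2$ for $t \in \R$. Together with \eqref{eq:entry}, these give
\[
 \big|\E e^{2\pi\mathrm{i}ta}\big| \le \exp\Big(-\tfrac12\,\E(1-\cos 2\pi tb)\Big) \le \exp\big(-4qp\,\E\tn{t\zeta}^2\big).
\]
Now substitute $X=(Mx)_i$ in the identity $e^{-\pi X^2}=\int_{\R} e^{-\pi s^2}e^{2\pi\mathrm{i}sX}\,ds$ and take expectations. The diagonal entry contributes a factor of modulus one. Independence of the other entries and Jensen's inequality yield
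\begin{equation}\label{eq:fourier}
 \Phi_i(x) \le \E\int_{\R}e^{-\pi s^2}\exp\big(-4qp\,Y_i(s\zeta)\big)\,ds, \qquad Y_i(u):=\sum_{j \ne i}\tn{ux_j}^2 .
\end{equation}

(i) Put $H:=\sum_j\min(1,x_j^2)$ and $H_i:=\sum_{j \ne i}\min(1,x_j^2)$. If more than $k$ coordinates of $x$ exceed $1$ in absolute value, then $H \ge k+1>1/(16p)$. Otherwise $H \ge T(x)^2 \ge 1/p$. Hence $H_i \ge H/2 \ge 1/(32p)$ for all indices $i$ with at most one exception. Fix such an index.

For every real $y$ we have $\int_0^1\tn{sy}^2\,ds \ge \min(1,y^2)/24$. Indeed, the integral equals $y^2/3$ if $|y| \le 1/2$, and it is at least $\lfloor 2|y|\rfloor/(24|y|)$ otherwise. As $1/2<\zeta \le \Lambda$, it follows that
\[
 \int_0^1Y_i(s\zeta)\,ds \ge \frac{H_i}{96}, \qquad \text{and} \qquad Y_i(s\zeta) \le \Lambda^2H_i=\frac{H_i}{q} \ \text{ for } 0 \le s \le 1.
\]
In \eqref{eq:fourier} we use $4qp \ge q/(8H_i)$, and then the bound $1-e^{-y} \ge y/2$ for $0 \le y \le 1$. Since $\int_{\R}e^{-\pi s^2}\,ds=1$, we get
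\[
 1-\Phi_i(x) \ge e^{-\pi}\,\E\int_0^1\frac{q\,Y_i(s\zeta)}{16H_i}\,ds \ge \frac{e^{-\pi}q}{16\cdot 96}.
\]
Multiplying over $n-1$ indices proves (i).

(ii) Note that $Y_i(u) \ge \Delta(ux)^2-1/4$ and $e^{qp} \le 2$. For $|s| \le \beta\sqrt d/\Lambda$, the assumption gives $\Delta(s\zeta x) \ge \min(\tau|s|/2,\beta\sqrt n)$, and hence
\[
 \exp\big(-4qp\,Y_i(s\zeta)\big) \le 2e^{-qp\tau^2s^2}+2e^{-4q\beta^2d}.
\]
So these values of $s$ contribute at most $2\sqrt{\pi/(qp)}\,\tau^{-1}+2e^{-4q\beta^2d}$ to \eqref{eq:fourier}. The other values contribute at most $\int_{|s|>\beta\sqrt d/\Lambda}e^{-\pi s^2}\,ds \le e^{-\pi q\beta^2d}$.
\end{proof}

\begin{lem}\label{l:count}
Suppose that $3n \le e^{\eta d}$, and let $\cZ:=\{z \in \Z^n : \norm{z}_2 \le e^{\eta d}\}$. Then for every $t>0$,
\[
 \big|\{z \in \cZ : T(z) \le t\sqrt n\}\big| \le e^{\eta n}\,\nu(t)^n, \qquad \text{where} \quad \nu(t):=(1+2t)(1+1/t)^t .
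\]
\end{lem}

\begin{proof}
The positions and values of the $k$ largest coordinates of $z$ can be chosen in at most $(3ne^{\eta d})^k \le e^{2\eta dk} \le e^{\eta n}$ ways. Deleting them leaves a vector $y \in \Z^n$ with $\norm{y}_1 \le \sqrt n\,T(z) \le tn$. Taking $\lambda:=t/(1+t)$, we bound the number of such vectors by
\[
 \lambda^{-tn}\sum_{y \in \Z^n}\lambda^{\norm{y}_1}=\lambda^{-tn}\Big(\frac{1+\lambda}{1-\lambda}\Big)^n=\nu(t)^n . \qedhere
\]
\end{proof}

Observe that $\nu(t) \le e(1+2t)$ for all $t>0$, and that $\nu(t) \to 1$ as $t \to 0$.

\begin{proof}[Proof of Proposition \ref{p:lattice}]
Choose $\alpha \in (0,1)$ with $\pi\alpha^2+3\alpha \le c_{\ref{l:fourier}}$, and then $t_0 \in (0,1)$ with $\nu(t_0) \le e^{\alpha}$. Let $\gamma \le \alpha t_0/2$ be a small constant, to be fixed in Step 2, and set
\[
 \beta:=\frac{\gamma}{4L}, \qquad \eta:=q\beta^2 \le \alpha, \qquad g(r):=\min(\alpha r,\gamma\sqrt n).
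\]
By \eqref{eq:p}, Lemma \ref{l:count} applies with this $\eta$. We will show that, with the required probability, $\norm{M} \le L\sqrt d$ implies
\begin{equation}\label{eq:goal}
 \norm{Mz}_2 \ge \sqrt d\,g(T(z)) \qquad \text{for all } z \in \cZ .
\end{equation}
Steps 1 and 2 are union bounds over two deterministic subsets of $\cZ$. Step 3 shows that a shortest counterexample to \eqref{eq:goal} must lie in one of them.

\smallskip
\noindent
\textbf{Step 1: vectors with small $T(z)$.}
If $T(z)>0$, then \eqref{eq:tensor} and Lemma \ref{l:fourier}(i), applied to $x=z/(\sqrt p\,T(z))$, give
\[
 \P\big(\norm{Mz}_2 \le \alpha\sqrt d\,T(z)\big)=\P\big(\norm{Mx}_2 \le \alpha\sqrt n\big) \le e^{-3\alpha n}.
\]
By Lemma \ref{l:count}, at most $e^{2\alpha n}$ vectors $z \in \cZ$ have $T(z) \le t_0\sqrt n$. Hence, with probability at least $1-e^{-\alpha n}$,
\begin{equation}\label{eq:step1}
 \norm{Mz}_2 \ge \alpha\sqrt d\,T(z) \qquad \text{for all } z \in \cZ \text{ with } T(z) \le t_0\sqrt n .
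\end{equation}

\smallskip
\noindent
\textbf{Step 2: vectors without arithmetic structure.}
Let $\cU$ be the set of all $z \in \cZ$ such that
\[
 T(z)>t_0\sqrt n \qquad \text{and} \qquad \Delta(uz) \ge \frac{g(uT(z))}{4L} \ \text{ for all } 0 \le u \le \frac14 .
\]
For $z \in \cU$, the vector $x=z/(\gamma\sqrt d)$ satisfies the assumption of Lemma \ref{l:fourier}(ii) with our $\beta$ and with $\tau=\alpha T(z)/(4L\gamma\sqrt d)$. Moreover, $e^{-\eta d} \le 1/\norm{z}_2 \le \gamma\sqrt n/T(z)$, since $n$ is large. Therefore
\[
 \Phi_i(x) \le C_{\ref{l:fourier}}\Big(\frac{4L\gamma\sqrt n}{\alpha T(z)}+e^{-\eta d}\Big) \le \frac{5LC_{\ref{l:fourier}}}{\alpha}\cdot\frac{\gamma\sqrt n}{T(z)} .
\]
By \eqref{eq:tensor} with $r=\sqrt n$,
\[
 \P\big(\norm{Mz}_2 \le \gamma\sqrt{dn}\big) \le \Big(\frac{C_1\gamma\sqrt n}{T(z)}\Big)^n, \qquad C_1:=\frac{5e^{\pi}LC_{\ref{l:fourier}}}{\alpha}.
\]

We sum this bound over $\cU$. For $t=2^jt_0$ with $j \ge 1$, consider the vectors $z \in \cU$ with $t\sqrt n/2<T(z) \le t\sqrt n$. By Lemma \ref{l:count} there are at most $e^n\nu(t)^n \le (3e^2t/t_0)^n$ of them, and each contributes at most $(2C_1\gamma/t)^n$. Only the values $j \le 2n$ occur, because $T(z) \le e^n$ and $t_0\sqrt n \ge 1$. The sum is thus at most $2n(6e^2C_1\gamma/t_0)^n$.

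Neither $C_1$ nor $t_0$ depends on $\gamma$, so we may fix $\gamma$ with $6e^2C_1\gamma/t_0 \le e^{-2}$. Then, with probability at least $1-e^{-n}$,
\begin{equation}\label{eq:step2}
 \norm{Mz}_2>\gamma\sqrt{dn} \qquad \text{for all } z \in \cU .
\end{equation}

\smallskip
\noindent
\textbf{Step 3: a shortest counterexample.}
The rest of the proof is deterministic. Assume \eqref{eq:step1}, \eqref{eq:step2} and $\norm{M} \le L\sqrt d$.

Let $x \in \R^n$, and let $y \in \Z^n$ be a lattice point nearest to $x$. Then $\norm{y}_2 \le \norm{x}_2+\Delta(x) \le 2\norm{x}_2$. The functions $g$ and $T$ are $1$-Lipschitz. So if $y$ satisfies the inequality in \eqref{eq:goal}, then
\begin{equation}\label{eq:transfer}
 g(T(x)) \le g(T(y))+\Delta(x) \le \frac{\norm{My}_2}{\sqrt d}+\Delta(x) \le \frac{\norm{Mx}_2}{\sqrt d}+2L\Delta(x).
\end{equation}

Suppose that \eqref{eq:goal} fails, and take a counterexample $z \in \cZ$ of the smallest Euclidean norm. Then $\norm{Mz}_2<\gamma\sqrt{dn}$, and $T(z)>t_0\sqrt n$ by \eqref{eq:step1}. Let $0 \le u \le 1/4$. A lattice point nearest to $uz$ has norm at most $\norm{z}_2/2$, so it belongs to $\cZ$ and is not a counterexample. Hence \eqref{eq:transfer} holds for $x=uz$, which gives
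\[
 g(uT(z)) \le u\gamma\sqrt n+2L\Delta(uz).
\]
On the other hand, $u\gamma\sqrt n \le \frac12g(uT(z))$, because $\gamma\sqrt n \le \alpha t_0\sqrt n/2 \le \alpha T(z)/2$ and $u \le 1/2$. Thus $\Delta(uz) \ge g(uT(z))/(4L)$ for all $0 \le u \le 1/4$. This means that $z \in \cU$, contrary to \eqref{eq:step2}.

We have proved \eqref{eq:goal}. Consequently \eqref{eq:transfer} holds whenever $\norm{x}_2 \le \frac12e^{\eta d}$. Since $g(r) \ge \gamma\min(r,\sqrt n)$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to combine the two propositions. We keep the notation $\rho$, $\gamma$, $\eta$ and $\beta=\gamma/(4L)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cG$ be the event that the inequalities of Propositions \ref{p:sparse} and \ref{p:lattice} hold both for $M$ and for $M^{\mathsf T}$. These two matrices have the same distribution and the same norm, so $\P(\Omega_K \setminus \cG) \le e^{-cd}$. On $\cG$, for $B \in \{M,M^{\mathsf T}\}$ and $\norm{x}_2 \le \frac12e^{\eta d}$, we have
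\[
 \gamma\min\big(\rho\norm{x}_2,\sqrt n\big) \le \gamma\min\big(T(x),\sqrt n\big)+\frac{\norm{Bx}_2}{\sqrt d} \le \frac{2\norm{Bx}_2}{\sqrt d}+2L\Delta(x),
\]
and therefore
\begin{equation}\label{eq:key}
 \Delta(x)+\frac{\norm{Bx}_2}{\sqrt d} \ge 2\beta\min\big(\rho\norm{x}_2,\sqrt n\big).
\end{equation}

Assume first that $e^{-\eta d/2} \le \vep \le 1$, and put $\sigma:=\vep\rho\sqrt p$. Call a unit vector $v$ \emph{unstructured} if
\[
 \Delta(uv) \ge \beta\min(\rho u,\sqrt n) \qquad \text{for all } \ 0 \le u \le \frac{\sqrt d}{\sigma}=\frac{\sqrt n}{\vep\rho}.
\]
We claim that on $\cG$, every unit vector $v$ with $\norm{Mv}_2 \le \sigma$ or $\norm{M^{\mathsf T}v}_2 \le \sigma$ is unstructured. Indeed, $\rho^{-1} \le C_{\ref{p:sparse}}\,n$ since $d$ is large. Hence $\sqrt n/(\vep\rho) \le \frac12e^{\eta d}$ by \eqref{eq:p}, and \eqref{eq:key} applies to $x=uv$ for all $u$ in the above range. For the relevant choice of $B$, the second term in \eqref{eq:key} is at most
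\[
 \frac{u\sigma}{\sqrt d} \le \min\Big(\frac{\rho u}{\sqrt n},1\Big) \le \beta\min(\rho u,\sqrt n),
\]
as $\beta\sqrt n \ge 1$. This proves the claim.

For each $j \in [n]$, choose a unit vector $v_j$ orthogonal to all columns of $M$ except the $j$-th, as a measurable function of these $n-1$ columns. All coordinates of $M^{\mathsf T}v_j$ other than the $j$-th vanish. Define
\[
 \cE_j:=\big\{v_j \text{ is unstructured and } |(M^{\mathsf T}v_j)_j| \le \sigma\big\}.
\]
If $v$ is a fixed unstructured vector, then $v/\sigma$ satisfies the assumption of Lemma \ref{l:fourier}(ii) with $\tau=\beta\rho/\sigma=\beta/(\vep\sqrt p)$. Since $M^{\mathsf T}$ is distributed as $M$ and $q\beta^2=\eta$,
\[
 \P\big(|(M^{\mathsf T}v)_j| \le \sigma\big) \le e^{\pi}\Phi_j(v/\sigma) \le e^{\pi}C_{\ref{l:fourier}}\big(\vep/\beta+e^{-\eta d}\big) \le C\vep .
\]
The $j$-th column of $M$ is independent of $v_j$, so conditioning on the other columns gives $\P(\cE_j) \le C\vep$.

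Now suppose that $\cG$ occurs and that
\[
 s_{\min}(M) \le \frac{\beta\rho\sigma}{2\sqrt n}=\frac{\beta}{2}\,\vep\rho^2\sqrt{\frac pn}.
\]
Take a unit vector $x$ with $\norm{Mx}_2=s_{\min}(M) \le \sigma$. By the claim it is unstructured, so $\Delta(ux) \ge \beta\sqrt n$ for $u=\sqrt n/\rho$. Let $J:=\{j : |ux_j|>\beta/2\}$. Then
\[
 \beta^2n \le \Delta(ux)^2 \le \frac{|J|}{4}+\frac{\beta^2n}{4},
\]
whence $|J| \ge \beta^2n$. For $j \in J$ we have $|x_j|>\beta\rho/(2\sqrt n)$, and $\pr{v_j}{Mx}=x_j(M^{\mathsf T}v_j)_j$. It follows that
\[
 \norm{M^{\mathsf T}v_j}_2=|(M^{\mathsf T}v_j)_j| \le \frac{s_{\min}(M)}{|x_j|} \le \sigma .
\]
By the claim again, $v_j$ is unstructured, and so $\cE_j$ occurs.

Thus at least $\beta^2n$ of the events $\cE_1,\ldots,\cE_n$ occur. By Markov's inequality, this has probability at most $C\vep/\beta^2$. We conclude that, for some constant $C_2 \ge 1$,
\[
 \P\bigg(\Big\{s_{\min}(M) \le \frac{\beta}{2}\,\vep\rho^2\sqrt{\frac pn}\Big\} \cap \Omega_K\bigg) \le C_2\,\vep+e^{-cd}.
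\]
This bound is trivial for $\vep>1$. For $\vep<e^{-\eta d/2}$ it follows from the case $\vep=e^{-\eta d/2}$ after decreasing $c$, because $d$ is large. Finally, we replace $\vep$ by $\vep/C_2$ and note that
\[
 \rho^2=C_{\ref{p:sparse}}^{-2}\exp\Big(-4\log C_{\ref{p:sparse}}\cdot\frac{\log(1/p)}{\log(np)}\Big).
\]
The theorem follows with $c_{\ref{thm:main}}=4\log C_{\ref{p:sparse}}$ and $C_{\ref{thm:main}}=\beta/(2C_2C_{\ref{p:sparse}}^2)$.
\end{proof}

\begin{rmk}
If $p>1/16$, then $k=0$ and $T(x)=\norm{x}_2$, so Section \ref{sec:sparse} is not needed. In particular, Sections \ref{sec:lattice} and \ref{sec:proof} by themselves prove the bound $\vep+e^{-cn}$ of the dense case, on the event $\Omega_K$.
\end{rmk}

\end{document}
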